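\documentclass{article}
\usepackage[text={16.5cm,24cm},centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}{\mathfrak{J}}
\newcommand{\Rac}{\mathfrak{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{The full dynamical and symmetry algebras\\ of the generic superintegrable model on the $n$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

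\begin{document}
\maketitle

\begin{abstract}
A quadratic Jacobi algebra $\J_n$ of arbitrary rank is introduced and shown to be the dynamical algebra of the generic superintegrable model on the $n$-sphere. Its relations are proved to be complete and a basis is given. The parameters for which the physical representation is irreducible, and those for which $\J_n$ is simple, are determined. The algebra is found to be maximal: it contains every differential operator which, together with its adjoint, preserves the span of the energy eigenstates. Its Racah subalgebra is shown to contain the differential symmetries of all orders if and only if at most one parameter belongs to $\Z+\frac12$.
\end{abstract}

\section{Introduction}

Two algebras are attached to a superintegrable Hamiltonian \cite{MPW}. The \emph{symmetry algebra} is formed by the constants of motion and acts within each energy level. A \emph{dynamical algebra} extends it by operators that move between the levels, in such a way that the span of all the eigenstates becomes a single irreducible module. Both are usually found by exhibiting some operators and computing their commutators. This leaves open whether all the relations have been found, and whether all the operators have.

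For the generic model on $S^n$, the second order constants of motion realize the Racah algebra of rank $n-1$ \cite{KMP,GVZ,DGVV}, and they act irreducibly on each level \cite{Iliev}. Cramp\'e, Labriet, Morey, Tsujimoto, Vinet and Zhedanov \cite{source} showed that, for $n=2$, the rank two Jacobi algebra of \cite{CTVZ} is a dynamical algebra. They also proposed to look for a Jacobi algebra playing this role on $S^n$. Cramp\'e, Post and Vinet \cite{CPV} have since realized the rank two Racah algebra inside the rank two Jacobi algebra. As far as we know, the dynamical algebra has not been identified for $n\geq3$. We construct it here for every $n$ and we answer the two completeness questions for it. These answers appear to be new already on the two-sphere.

\subsection{The superintegrable system on the $n$-sphere}

Let $n\geq1$ and $N=n+1$. Let $\Omega$ be the part of the sphere $s_1^2+\dots+s_N^2=1$ where all the $s_i$ are positive. The Hamiltonian is
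\begin{equation}
\cH=-\sum_{i<j}(s_i\partial_{s_j}-s_j\partial_{s_i})^2+\sum_{i=1}^N\frac{a_i^2-\frac14}{s_i^2}.
\end{equation}
The variables $x_i=s_i^2$ identify $\Omega$ with the open simplex $x_1+\dots+x_N=1$, $x_i>0$. We write $\cP$ for the space of functions on $\Omega$ that are polynomial in the $x_i$, and we set
\begin{equation}
\psi_0=\prod_{i=1}^Ns_i^{a_i+1/2},\qquad H=\psi_0^{-1}\cH\,\psi_0 .
\end{equation}
The parameters $a_i$ are arbitrary complex numbers unless otherwise stated. In the \emph{physical range}, where all $a_i>-1$, the eigenstates of $\cH$ span $\psi_0\cP$ (see Section~\ref{sec:rep}). The state space is then $\cP$, with Hamiltonian $H$ and scalar product
\begin{equation}\label{eq:scalar}
\langle q,\phi\rangle=\int_\Omega\overline q\,\phi\,w\,dx_1\cdots dx_n,\qquad w=\prod_{i=1}^Nx_i^{a_i}.
\end{equation}
By a differential operator we always mean one of finite order with smooth complex coefficients. Nothing is assumed about the coefficients near the boundary of $\Omega$.

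\subsection{Main result}

The algebra $\J_n$ is given by generators and quadratic relations in Definition~\ref{def:J}. We denote by $\Rac$ its Racah subalgebra, generated by the second order constants of motion \eqref{eq:Cij}.

\begin{theo}\label{th:main}
The following holds for every $n\geq1$.
\begin{enumerate}[label=(\roman*)]
\item $\J_n$ acts faithfully on $\cP$, as the algebra generated by $H$ and $x_1,\dots,x_N$. The monomials \eqref{eq:PBW} form a basis of $\J_n$.
\item The module $\cP$ is irreducible if and only if no $a_i$ is a negative integer. The algebra $\J_n$ is simple if and only if no $a_i$ is a nonzero integer.
\item In the physical range, a differential operator on $\Omega$ belongs to $\J_n$ if and only if it preserves $\cP$ and has an adjoint on $\cP$. This happens if and only if it changes the energy level by a bounded number of steps.
\item The centralizer of $H$ in $\J_n$ is $\Rac$. The algebra of all differential operators on $\Omega$ that commute with $H$ is equal to $\Rac$ if and only if at most one of the $a_i$ lies in $\Z+\frac12$.
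\end{enumerate}
\end{theo}

In the physical range, $\J_n$ is thus a dynamical algebra. By (i) and (iii), it is the \emph{only} algebra of differential operators on $\cP$ that is closed under adjoints and contains $H$ and the $x_i$. The identification made in \cite{source} corresponds to the irreducibility in (ii) for $n=2$ and $a_i>-1$. The relations used there turn out to be incomplete: our $\J_2$ is in general a proper quotient of the algebra they define (Appendix~\ref{app:rank2}).

\subsection{Outline}

Section~\ref{sec:su} describes how operators built from $N$ copies of $\mathfrak{su}(1,1)$ are brought down to the sphere. The algebra $\J_n$ is defined in Section~\ref{sec:alg}, where (i) is proved. Section~\ref{sec:rep} treats the physical representation and the wavefunctions, and establishes (ii). Parts (iii) and (iv) are proved in Sections~\ref{sec:max} and \ref{sec:sym}. A conclusion follows. Appendix~\ref{app:rank2} makes the comparison with the rank two algebra, and Appendix~\ref{app:jac} records the formulas needed for the Jacobi polynomials.

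\section{The model on $S^n$ and $\mathfrak{su}(1,1)$}\label{sec:su}

As in \cite{GVZ,source}, the starting point is the description of $\cH$ as a total Casimir operator.

\begin{notation}
We put $\nu_i=\frac12(a_i+1)$, $\nu_{ij}=\nu_i+\nu_j$, $\nu=\sum_i\nu_i$ and
$c_i=\nu_i(\nu_i-1)=\frac14(a_i^2-1)$.
On the orthant $\R_+^N$ we write $\rho=\sum_ix_i$, $\partial_i=\partial/\partial x_i$ and $E=\sum_is_i\partial_{s_i}$.
\end{notation}

\subsection{The Hamiltonian as a Casimir element}

Consider on $\R_+^N$ the operators
\begin{equation}
x_i,\qquad h_i=x_i\partial_i+\nu_i,\qquad f_i=x_i\partial_i^2+2\nu_i\partial_i .
\end{equation}
Operators with different indices commute, and
\begin{equation}\label{eq:sl2}
[h_i,x_i]=x_i,\qquad[h_i,f_i]=-f_i,\qquad[f_i,x_i]=2h_i,\qquad h_i^2-h_i-x_if_i=c_i .
\end{equation}
Each triple thus spans a copy of the complexification $\mathfrak{sl}_2$ of $\mathfrak{su}(1,1)$. Let $U$ be the algebra generated by all these operators. It is graded by the degree of homogeneity in $x$, for which $x_i,h_i,f_i$ have degrees $1,0,-1$.

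In the variables $s_i$ one has $\psi_0h_i\psi_0^{-1}=\frac12s_i\partial_{s_i}+\frac14$ and $4\psi_0f_i\psi_0^{-1}=B_i$, where
\begin{equation}\label{eq:B}
B_i=\partial_{s_i}^2-\frac{a_i^2-\frac14}{s_i^2},\qquad
B:=\sum_iB_i=\rho^{-1}\big(E(E+N-2)-\cH\big).
\end{equation}
The last equality is the polar form of the Laplacian, with $\cH$ acting on the angular variables. With $h=\sum_ih_i$ and $f=\sum_if_i$, it gives
\begin{equation}\label{eq:HCas}
H=4(h^2-h-\rho f)+\tfrac14N(4-N).
\end{equation}

\subsection{Restriction to the sphere}

The operators $h_i$ and $f_i$ do not commute with the constraint $\rho=1$. To restrict them, we fix the eigenvalue of $h$. For a function $\phi$ on $\Omega$, let $\widetilde\phi$ be its extension to $\R_+^N$ that is homogeneous of degree zero. For $\lambda\in\C$ and $u\in U$, define a differential operator on $\Omega$ by
\begin{equation}
\pi_\lambda(u)\,\phi=u\big(\rho^{\lambda-\nu}\widetilde\phi\,\big)\big|_{\rho=1}.
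\end{equation}
In particular $\pi_\lambda(\rho)=1$ and $\pi_\lambda(h)=\lambda$. We set
$\mathcal X_i=\pi_0(x_i)$, $\mathcal K_i=\pi_0(h_i)$ and $\mathcal F_i=\pi_0(f_i)$.

\begin{lemm}\label{lem:pi}
If $u,v\in U$ and $v$ is homogeneous of degree $d$, then
\begin{equation}\label{eq:product}
\pi_\lambda(uv)=\pi_{\lambda+d}(u)\,\pi_\lambda(v).
\end{equation}
Moreover,
\begin{equation}\label{eq:shift}
\pi_\lambda(x_i)=\mathcal X_i,\qquad
\pi_\lambda(h_i)=\mathcal K_i+\lambda\mathcal X_i,\qquad
\pi_\lambda(f_i)=\mathcal F_i+2\lambda\mathcal K_i+\lambda(\lambda-1)\mathcal X_i .
\end{equation}
\end{lemm}

\begin{proof}
The function $v(\rho^{\lambda-\nu}\widetilde\phi)$ is homogeneous of degree $\lambda+d-\nu$. It is therefore $\rho^{\lambda+d-\nu}$ times the degree zero extension of $\pi_\lambda(v)\phi$, which proves \eqref{eq:product}. The formulas \eqref{eq:shift} follow from
\[
\rho^{-\lambda}h_i\rho^\lambda=h_i+\lambda\rho^{-1}x_i,\qquad
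\rho^{-\lambda}f_i\rho^\lambda=f_i+2\lambda\rho^{-1}h_i+\lambda(\lambda-1)\rho^{-2}x_i .\qedhere
\]
\end{proof}

\section{The rank $n$ Jacobi algebra}\label{sec:alg}

\subsection{Generators and relations}

\begin{defi}\label{def:J}
The Jacobi algebra $\J_n$ is the unital associative complex algebra with generators $X_i,K_i,F_i$, $1\le i\le N$, and relations
\begin{subequations}
\begin{gather}
[X_i,X_j]=0,\qquad[K_i,K_j]=0,\qquad[K_i,X_j]=X_i(\delta_{ij}-X_j),\label{eq:Ja}\\
[F_i,X_j]=2K_i(\delta_{ij}-X_j),\qquad[K_i,F_j]=(X_i-\delta_{ij})F_j,\label{eq:Jb}\\
[F_i,F_j]=2(K_i-X_i)F_j-2(K_j-X_j)F_i,\label{eq:Jc}\\
X_iF_i=K_i^2-K_i-c_i,\qquad\sum_iX_i=1,\qquad\sum_iK_i=0.\label{eq:Jd}
\end{gather}
\end{subequations}
We put
\begin{equation}\label{eq:Cij}
C=-\sum_iF_i,\qquad C_{ij}=2K_iK_j-X_iF_j-X_jF_i+c_i+c_j\quad(i\neq j),
\end{equation}
and we let $\Rac$ be the subalgebra generated by the $C_{ij}$.
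\end{defi}

Summing the relations \eqref{eq:Jb} over the index carried by $F$ gives
\begin{equation}\label{eq:gen}
K_i=\tfrac12[X_i,C],\qquad F_i=[K_i,C]-X_iC.
\end{equation}
Hence $C$ and the $X_i$ generate $\J_n$.

\begin{prop}\label{prop:real}
The operators $\mathcal X_i,\mathcal K_i,\mathcal F_i$ satisfy the relations of $\J_n$. In this realization $H=4C+\frac14N(4-N)$, and the $C_{ij}$ are the constants of motion
\begin{equation}\label{eq:Cijdiff}
C_{ij}=\nu_{ij}(\nu_{ij}-1)-w^{-1}(\partial_i-\partial_j)\,x_ix_jw\,(\partial_i-\partial_j).
\end{equation}
\end{prop}

\begin{proof}
Apply $\pi_0$ to the commutation relations of $U$ and use Lemma~\ref{lem:pi}. One finds that the $\mathcal X_i$ commute, that the $\mathcal K_i$ commute, and that
\begin{gather*}
(\mathcal K_i+\mathcal X_i)\mathcal X_j-\mathcal X_j\mathcal K_i=\delta_{ij}\mathcal X_i,\qquad
(\mathcal F_i+2\mathcal K_i)\mathcal X_j-\mathcal X_j\mathcal F_i=2\delta_{ij}\mathcal K_i,\\
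(\mathcal K_i-\mathcal X_i)\mathcal F_j-\mathcal F_j\mathcal K_i=-\delta_{ij}\mathcal F_j,\qquad
(\mathcal F_i-2\mathcal K_i+2\mathcal X_i)\mathcal F_j=(\mathcal F_j-2\mathcal K_j+2\mathcal X_j)\mathcal F_i .
\end{gather*}
These are \eqref{eq:Ja}--\eqref{eq:Jc}. The relations \eqref{eq:Jd} come from the last identity in \eqref{eq:sl2}, from $\pi_0(\rho)=1$ and from $\pi_0(h)=0$. The expression of $H$ is the image of \eqref{eq:HCas} under $\pi_0$.

Finally, $C_{ij}$ is the image of the intermediate Casimir operator $2h_ih_j-x_if_j-x_jf_i+c_i+c_j$, whose expansion is \eqref{eq:Cijdiff}. This operator commutes with $\rho$, $h$ and $f$. Since $\pi_0$ is multiplicative in degree zero, $C_{ij}$ commutes with $H$.
\end{proof}

\subsection{The ring of symbols}

Principal symbols are formed by replacing $\partial_{s_i}$ with $p_i$. They are not affected by conjugation by $\psi_0$. Let
\[
Y=\{(s,p)\in\C^{2N}:\ s\cdot s=1,\ s\cdot p=0\}.
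\]
The two equations have independent differentials on $Y$, so they generate its ideal. The variety $Y$ is irreducible, being a vector bundle over an irreducible quadric. The map $d\phi\mapsto d\widetilde\phi$ identifies $T^*\Omega$ with an open set of real points of $Y$, and this set is Zariski dense. If $u\in U$ has order $r$, the order $r$ symbol of $\pi_\lambda(u)$ is the restriction of that of $u$. The symbols of $\mathcal X_i,\mathcal K_i,\mathcal F_i$ are therefore
\[
\mathsf x_i=s_i^2,\qquad\mathsf k_i=\tfrac12s_ip_i,\qquad\mathsf f_i=\tfrac14p_i^2 .
\]

The group $G=\{\pm1\}^N$ acts by the sign changes $(s_i,p_i)\mapsto(-s_i,-p_i)$. Let $\cS=\C[Y]^G$, graded by the degree in $p$. The ring $\C[s,p]^G$ is generated by the $\mathsf x_i,\mathsf k_i,\mathsf f_i$, with the sole relations $\mathsf k_i^2=\mathsf x_i\mathsf f_i$. The equations of $Y$ are invariant, so averaging over $G$ gives
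\begin{equation}\label{eq:S}
\cS=\C[\mathsf x,\mathsf k,\mathsf f]\Big/\Big(\mathsf k_i^2-\mathsf x_i\mathsf f_i,\ \sum_i\mathsf x_i-1,\ \sum_i\mathsf k_i\Big).
\end{equation}
Rings of this kind are also the classical limits of the spherical subalgebras of Etingof's global Cherednik algebras \cite{Etingof}. That theory will not be used.

\subsection{Completeness of the relations}

\begin{prop}\label{prop:PBW}
The realization of Proposition~\ref{prop:real} is injective. The principal symbols of its operators are exactly the homogeneous elements of $\cS$. A basis of $\J_n$ is formed by the monomials
\begin{equation}\label{eq:PBW}
X_2^{d_2}\cdots X_N^{d_N}\,K_1^{e_1}\cdots K_n^{e_n}\,F_1^{l_1}\cdots F_N^{l_N},
\qquad d_i,l_i\geq0,\quad e_i\in\{0,1\},\quad d_Nl_N=0 .
\end{equation}
\end{prop}

\begin{proof}
Filter $\J_n$ by giving $X_i,K_i,F_i$ the weights $0,1,2$. By \eqref{eq:Ja}--\eqref{eq:Jc}, the graded algebra $\gr\J_n$ is commutative. By \eqref{eq:Jd} and \eqref{eq:S}, it is a quotient of $\cS$. The realization sends elements of weight at most $r$ to operators of order at most $r$. We thus have maps
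\[
\cS\twoheadrightarrow\gr\J_n\longrightarrow C^\infty(T^*\Omega).
\]
Their composite is the restriction to $T^*\Omega$, which is injective by density. The first map is therefore bijective and the second is injective. This proves the first two assertions.

Now order the monomials in $\mathsf x,\mathsf k,\mathsf f$ lexicographically, with
$\mathsf f_N>\mathsf k_N>\mathsf k_1>\dots>\mathsf k_n>\mathsf x_1$
and all the other variables smaller. The relations in \eqref{eq:S} have the leading monomials $\mathsf k_1^2,\dots,\mathsf k_n^2$, $\mathsf x_N\mathsf f_N$, $\mathsf x_1$ and $\mathsf k_N$. These are pairwise coprime, so the relations form a Gr\"obner basis. The monomials divisible by none of them form a basis of $\cS$, and \eqref{eq:PBW} lifts this basis.
\end{proof}

From now on $\J_n$ is identified with its realization, and we write
\[
K_i(\lambda)=K_i+\lambda X_i,\qquad F_i(\lambda)=F_i+2\lambda K_i+\lambda(\lambda-1)X_i .
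\]
Lemma~\ref{lem:pi} shows that $\pi_\lambda(U)\subset\J_n$ for all $\lambda$.

\begin{rema}
The realization of the rank two Racah algebra found in \cite{CPV} has a counterpart in every rank. Add a variable $x_0$ with a parameter $a_0$. The intermediate Casimir operators of the $N+1$ factors commute with $x_0+\rho$, so they restrict to the hyperplane $x_0=-\rho$. Acting on functions independent of $x_0$, one sees that the operator labelled $(0,i)$ restricts to $\rho f_i+2\nu_0h_i+c_0+c_i$. This has degree zero, and $\pi_\lambda$ is multiplicative in that degree. Hence the $C_{ij}$ and the elements
\[
C_{0i}=F_i(\lambda)+2\nu_0K_i(\lambda)+c_0+c_i
\]
realize the rank $n$ Racah algebra inside $\J_n$, for any $a_0$ and $\lambda$.
\end{rema}

\section{The physical representation of $\J_n$}\label{sec:rep}

Let $\cP_m\subset\cP$ be the space of polynomials of degree at most $m$. Each of its elements is the restriction of a polynomial $q\in\C[x_1,\dots,x_N]$ that is homogeneous of degree $m$. For such a $q$,
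\begin{equation}\label{eq:lift}
\pi_{\nu+m}(u)\,(q|_\Omega)=(uq)|_\Omega,\qquad u\in U.
\end{equation}
For any $\lambda$, the generators are linear combinations of the $X_i,K_i(\lambda),F_i(\lambda)$. They therefore map $\cP_m$ to $\cP_{m+1}$, and $\cP$ is a $\J_n$-module. A differential operator that kills $\cP$ is zero. Together with \eqref{eq:gen} and Propositions~\ref{prop:real} and \ref{prop:PBW}, this proves Theorem~\ref{th:main}(i).

\subsection{Irreducibility and simplicity}

The next two propositions give Theorem~\ref{th:main}(ii).

\begin{prop}\label{prop:irr}
The module $\cP$ is irreducible if and only if no $a_i$ is a negative integer.
\end{prop}

\begin{proof}
Let $M\neq0$ be a submodule. Let $\widehat M\neq0$ be the span of the homogeneous polynomials whose restrictions lie in $M$. By \eqref{eq:lift}, $\widehat M$ is stable under $U$. The joint eigenvalues of the $h_i$ separate the monomials, so $\widehat M$ contains a monomial $x^\mu$. We have
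\begin{equation}\label{eq:lower}
f_i\,x^\mu=\mu_i(\mu_i+a_i)\,x^\mu/x_i .
\end{equation}
If no $a_i$ is a negative integer, repeated use of this formula gives $1\in\widehat M$. Multiplying by the $X_i$, we get $M=\cP$.

If $a_i=-m$ with $m$ a positive integer, \eqref{eq:lower} shows that the ideal generated by $x_i^m$ is stable under $U$. By \eqref{eq:lift}, $x_i^m\cP$ is then a proper nonzero submodule.
\end{proof}

\begin{prop}
The algebra $\J_n$ is simple if and only if no $a_i$ is a nonzero integer.
\end{prop}

\begin{proof}
Suppose that $a_i$ is a nonzero integer. The relations only involve $a_i^2$, so we may take $a_i=-m<0$. The annihilator of $\cP/x_i^m\cP$ is a proper ideal, and it contains $X_i^m\neq0$.

Suppose now that no $a_i$ is a nonzero integer. The quotient of the enveloping algebra of $\mathfrak{sl}_2$ in which the Casimir element of \eqref{eq:sl2} equals $\frac14(a_i^2-1)$ is then simple, with centre $\C$ \cite{Dixmier}. A tensor product of such algebras is simple, and hence so is $U$.

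Let $I\neq0$ be an ideal of $\J_n$. A nonzero element of $I$ of least order commutes with all the $X_j$. It thus has order zero, and it equals $q|_\Omega$ for a homogeneous polynomial $q\neq0$. As $U$ is simple, $1=\sum_ku_k\,q\,v_k$ with $u_k,v_k\in U$ and $v_k$ homogeneous. By \eqref{eq:product},
\[
1=\sum_k\pi_{\deg q+\deg v_k}(u_k)\;q|_\Omega\;\pi_0(v_k)\in I .\qedhere
\]
\end{proof}

\subsection{Spectrum, raising and lowering relations}\label{sec:spec}

For the rest of this section, all $a_i>-1$. The function $x_ix_jw$ vanishes at both ends of each segment of $\Omega$ in the direction $\partial_i-\partial_j$. Integration by parts in \eqref{eq:Cijdiff} thus shows that $C_{ij}$ is symmetric for \eqref{eq:scalar}. The same then holds for $C=\sum_{i<j}C_{ij}-(N-2)\sum_ic_i$.

We have $\pi_\lambda(f)=\lambda(\lambda-1)-C$. By \eqref{eq:lift}, the operator $C-(\nu+m)(\nu+m-1)$ maps $\cP_m$ to $\cP_{m-1}$. Being symmetric, it vanishes on the orthogonal complement $\cV_m$ of $\cP_{m-1}$ in $\cP_m$. We recover the known levels
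\begin{equation}
\cP=\bigoplus_{m\geq0}\cV_m,\qquad H|_{\cV_m}=(2m+2\nu-1)^2-\tfrac14(n-1)^2 .
\end{equation}
These energies increase strictly with $m$, since $\nu>0$. The eigenfunctions are complete because polynomials are dense in $L^2(w)$.

Applying $\pi_\lambda$ to $ff_i=f_if$ gives
\[
\big(C-(\lambda-1)(\lambda-2)\big)F_i(\lambda)=F_i(\lambda-1)\big(C-\lambda(\lambda-1)\big).
\]
The right-hand side vanishes on $\cV_m$ for $\lambda=\nu+m$ and for $\lambda=1-\nu-m$. Since also $F_i(\nu)1=0$, we obtain, with $\cV_{-1}=0$,
\begin{equation}
F_i(\nu+m)\,\cV_m\subset\cV_{m-1},\qquad F_i(1-\nu-m)\,\cV_m\subset\cV_{m+1}.
\end{equation}

\subsection{The wavefunctions and the action of the generators}

We now make the representation explicit. The basis is the classical one \cite{DX}, and its bispectrality is known from \cite{GI}.

For $1\le k\le n$, set
\[
t_k=\frac{x_1+\dots+x_k}{x_1+\dots+x_{k+1}},\qquad\alpha_k=a_1+\dots+a_k+k-1,\qquad\beta_k=a_{k+1}.
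\]
The measure in \eqref{eq:scalar} becomes $\prod_kt_k^{\alpha_k}(1-t_k)^{\beta_k}dt_k$ on the unit cube. Let $e^{(k)}_{l,m}$ and $T_k^{\epsilon,\epsilon'}$ be the functions and coefficients of Appendix~\ref{app:jac} for $(\alpha,\beta)=(\alpha_k,\beta_k)$. Call a sequence of integers $\mathbf m$ \emph{admissible} if $0=m_0\le m_1\le\dots\le m_n$, and put
\begin{equation}
P_{\mathbf m}=\prod_{k=1}^ne^{(k)}_{m_{k-1},m_k}(t_k).
\end{equation}
These are the Jacobi polynomials on the simplex, and those with $m_n=m$ form an orthogonal basis of $\cV_m$ \cite{DX}. The wavefunctions are the $\psi_0P_{\mathbf m}$. Since $C$ is diagonal in this basis, \eqref{eq:gen} reduces the action of all the generators to the following formula.

\begin{prop}
For $1\le k\le n$,
\begin{equation}\label{eq:action}
(X_1+\dots+X_k)\,P_{\mathbf m}=\sum_{\boldsymbol\epsilon}\ \prod_{j=k}^nT_j^{\epsilon_{j-1},\epsilon_j}(m_{j-1},m_j)\ P_{\mathbf m+\boldsymbol\epsilon}.
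\end{equation}
The sum is over the sequences $\epsilon_j\in\{0,\pm1\}$ such that $\epsilon_j=0$ for $j<k$ and $\mathbf m+\boldsymbol\epsilon$ is admissible.
\end{prop}

\begin{proof}
On $\Omega$ we have $x_1+\dots+x_k=t_kt_{k+1}\cdots t_n$. For $j=k,\dots,n$ in turn, expand the product of $t_j$ with the $j$-th factor of $P_{\mathbf m}$ by \eqref{eq:three}. At each step take for $\epsilon$ the shift $\epsilon_{j-1}$ produced by the previous step, starting from $\epsilon_{k-1}=0$.
\end{proof}

For $n=2$, the cases $k=2$ and $k=1$ are the three-term and nine-term actions of \cite{source}, up to normalization and the exchange of the indices $1$ and $3$.

\section{Maximality of the dynamical algebra}\label{sec:max}

We turn to Theorem~\ref{th:main}(iii). The differential operators that act as band matrices on a family of orthogonal polynomials form what Casper and Yakimov call its Fourier algebra. For matrix polynomials in one variable, they relate this property to the existence of an adjoint \cite{CY}. In their terms, the next proposition computes the Fourier algebra of the Jacobi polynomials on the simplex.

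We use the distributions $\chi^\tau=x_+^\tau/\Gamma(\tau+1)$ on $\R$ \cite[\S3.2]{Hormander}. They are defined for all $\tau\in\C$ by analytic continuation, and they satisfy
\begin{equation}\label{eq:chi}
\partial_x\chi^\tau=\chi^{\tau-1},\qquad x\partial_x\chi^\tau=\tau\chi^\tau,\qquad\chi^{-l}=\delta^{(l-1)}\quad(l=1,2,\dots).
\end{equation}
They keep track of the boundary terms, which matter when some $a_i$ is an integer.

\begin{prop}\label{prop:max}
Let all $a_i>-1$. For a differential operator $D$ on $\Omega$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $D\in\J_n$;
\item there is an integer $b$ such that $D\cV_m\subset\bigoplus_{|m'-m|\le b}\cV_{m'}$ for all $m$;
\item $D\cP\subset\cP$, and there is a map $D^*:\cP\to\cP$ with $\langle q,D\phi\rangle=\langle D^*q,\phi\rangle$ for all $q,\phi\in\cP$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $X_i$ is symmetric and maps $\cP_m$ to $\cP_{m+1}$, so it satisfies (b) with $b=1$. The operator $C$ satisfies (b) with $b=0$. Hence (a) implies (b). The $\cV_m$ are finite-dimensional and mutually orthogonal, so (b) implies (c).

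Assume (c). Let $r$ be the order of $D$ and $\sigma$ its principal symbol. It suffices to show that $\sigma\in\cS$. Indeed, Proposition~\ref{prop:PBW} then gives an element of $\J_n$ with the same symbol. The difference has lower order and still satisfies (c), and we conclude by induction on $r$.

\smallskip\noindent\emph{Step 1: an identity of distributions.}
Use $x_1,\dots,x_n$ as coordinates. Applying $D$ to monomials of increasing degree shows that its coefficients are polynomials. Let $D^t$ be its formal transpose on $\R^n$, and let $w_+$ be the integrable function equal to $w$ on the simplex and to $0$ outside. For $q\in\cP$, put $q'=\overline{D^*\overline q}\in\cP$. Then
\begin{equation}\label{eq:distr}
D^t(q\,w_+)=q'\,w_+\qquad\text{as distributions on }\R^n .
\end{equation}
Indeed, both sides have compact support, and by (c) they take the same value on every polynomial.

\smallskip\noindent\emph{Step 2: localization at a facet.}
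Fix $i\le n$. Write $x=x_i$ and $a=a_i$, and let $z$ stand for the other $n-1$ coordinates. In a small box around an interior point of the facet $x=0$, we have $w_+=g\,\chi^a(x)$ with $g$ smooth and nowhere zero. Let $\mathcal M$ be the space of products of $\chi^a$ with smooth functions on this box. Write
\[
A=g^{-1}D^tg=\sum_\gamma A_\gamma\,\partial_z^\gamma ,
\]
where $A_\gamma$ contains only derivatives in $x$, of order at most $r-|\gamma|$. The principal symbol of $A$ is $(-1)^r\sigma$.

For an integer $j\geq0$, $\chi^{a+j}$ is a multiple of $x^j\chi^a$. So \eqref{eq:distr} gives $A(z^\gamma\chi^{a+j})\in\mathcal M$. By induction on $|\gamma|$,
\begin{equation}\label{eq:inM}
A_\gamma\,\chi^{a+j}\in\mathcal M\qquad\text{for all $\gamma$ and all $j\geq0$.}
\end{equation}

We also note that a finite sum $\sum_{l\geq1}\varphi_l(z)\chi^{a-l}$, with smooth $\varphi_l$, lies in $\mathcal M$ only if all the $\varphi_l$ vanish. Such a sum must be $O(x^a)$ as $x\to0^+$, which removes the terms for which $a-l$ is not a negative integer. What remains is a combination of derivatives of $\delta(x)$, and it is locally integrable only if it is zero.

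\smallskip\noindent\emph{Step 3: vanishing of the symbol on the facet.}
Fix $\gamma$ and put $k=r-|\gamma|$. Expand the coefficients of $A_\gamma$ at $x=0$ by Taylor's formula, and let $b_{d,l}(z)$ be the coefficient of $x^d\partial_x^l$. By \eqref{eq:chi}, a smooth multiple of $x^l\partial_x^l$ sends $\chi^{a+j}$ into $\mathcal M$. Only the terms with $l=d+m$, $m\geq1$, can therefore contribute modulo $\mathcal M$. Using \eqref{eq:chi} again,
\[
A_\gamma\,\chi^{a+j}\equiv\sum_{m>j}Q_m(z;a+j-m)\,\chi^{a+j-m}\pmod{\mathcal M},
\]
where
\[
Q_m(z;\tau)=\sum_{d=0}^{k-m}b_{d,d+m}(z)\,\tau(\tau-1)\cdots(\tau-d+1).
\]
By \eqref{eq:inM} with $j=0,\dots,m-1$ and the end of Step 2, the polynomial $Q_m(z;\cdot)$ has the $m$ distinct roots $a-1,\dots,a-m$.

Let $d$ satisfy $0\le2d<k$, and take $m=k-d$. Then $Q_m$ has degree at most $d<m$, so it is zero and $b_{d,k}=0$. The coefficient of $\partial_x^k\partial_z^\gamma$ in $D$, which is a polynomial, is thus divisible by $x^{\lceil k/2\rceil}$.

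\smallskip\noindent\emph{Step 4: regularity of the symbol.}
The momentum conjugate to the coordinate $x_i$ is
\[
\xi_i=\frac{p_i}{2s_i}-\frac{p_N}{2s_N}.
\]
Hence $\sigma$ is a $G$-invariant rational function on $Y$. By Step 3, applied to each $i\le n$, it is a linear combination of monomials
\[
\prod_{i=1}^nx_i^{d_i}\xi_i^{k_i}=\prod_{i=1}^ns_i^{2d_i-k_i}(s_i\xi_i)^{k_i}\qquad\text{with }2d_i\geq k_i .
\]
So $\sigma$ is regular where $s_N\neq0$. Any other index can play the role of $N$, and the sets $\{s_j\neq0\}$ cover $Y$. Therefore $\sigma\in\C[Y]^G=\cS$.
\end{proof}

\begin{rema}
The condition on the adjoint cannot be dropped. The operator $\partial_1-\partial_N$ preserves $\cP$, but its symbol $\xi_1$ has poles on $Y$.
\end{rema}

\section{The Racah algebra as the full symmetry algebra}\label{sec:sym}

It remains to prove Theorem~\ref{th:main}(iv). In this section we undo the conjugation by $\psi_0$, and we call \emph{symmetry} a differential operator $D$ on $\Omega$ that commutes with $\cH$. We extend $D$ to an operator $\widehat D$ on $\R_+^N$ that acts on the angular variables only. By \eqref{eq:B}, $\widehat D$ commutes with $\rho$, $E$ and $B$. Its principal symbol $\widehat\sigma$ restricts on $T^*\Omega$ to that of $D$.

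\subsection{The symbol of a symmetry}

The first lemma is the classical fact that the Killing tensors of flat space are polynomial; see \cite{Thompson}.

\begin{lemm}\label{lem:killing}
If a differential operator on $\R_+^N$ commutes with $B$, its principal symbol is a polynomial in $(s,p)$.
\end{lemm}

\begin{proof}
Let $\sigma$ be this symbol and $r$ its degree in $p$. It is killed by $p\cdot\partial_s$. For a constant vector $v$, the commutator $[p\cdot\partial_s,v\cdot\partial_p]=-v\cdot\partial_s$ commutes with both of its entries. Therefore
\[
0=(p\cdot\partial_s)^{r+1}(v\cdot\partial_p)^{r+1}\sigma=(-1)^{r+1}(r+1)!\,(v\cdot\partial_s)^{r+1}\sigma .
\]
As $v$ is arbitrary, all the derivatives of $\sigma$ of order $r+1$ in $s$ vanish.
\end{proof}

Thus $\widehat\sigma$ is a polynomial that Poisson commutes with $s\cdot s$, $s\cdot p$ and $p\cdot p$. In other words, it is invariant under $SL_2(\C)$ acting simultaneously on the pairs $(s_i,p_i)$. The next lemma rests on the invariant theory used in \cite{CGPV} for the diagonal centralizer of $\mathfrak{sl}_2$.

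\begin{lemm}\label{lem:fft}
If $\widehat\sigma$ is $G$-invariant, then some element of $\Rac$ has the same principal symbol as $D$.
\end{lemm}

\begin{proof}
The ring $\C[s,p]^G$ is generated by the components of the vectors $v_i=(s_i^2,s_ip_i,p_i^2)$, on which $SL_2$ acts through $SO_3$. The polynomial $SO_3$-invariants of a family of vectors are generated by the scalar products and the determinants of triples \cite{Weyl}. By complete reducibility, this remains true in the quotient ring $\C[s,p]^G$.

Put $M_{ij}=s_ip_j-s_jp_i$. The invariant scalar product of $v_i$ and $v_j$ is proportional to $M_{ij}^2$, and $\det(v_i,v_j,v_k)=\pm M_{ij}M_{jk}M_{ki}$. The symbol of $C_{ij}$ is $-\frac14M_{ij}^2$. For distinct $i,j,k$, the symbol of $[C_{ij},C_{jk}]$ is then a nonzero multiple of $M_{ij}M_{jk}M_{ki}$. So $\widehat\sigma$ is a polynomial in the symbols of these elements of $\Rac$, which can be taken homogeneous in $p$. Substituting the operators for their symbols, in any order, gives the required element.
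\end{proof}

\subsection{Invariance under the reflections}

Taniguchi \cite{Taniguchi} showed that inverse square singularities with generic couplings force reflection invariance on commuting operators with a \emph{constant} principal symbol. The symbols met here depend on $s$. We handle them through the following lemma, which is in the spirit of the analysis of the Bessel operator in \cite{DG}.

\begin{lemm}\label{lem:bessel}
Let $a\notin\Z+\frac12$ and $\mathsf B=\partial_s^2-(a^2-\frac14)s^{-2}$. If a differential operator on $(0,\infty)$ is killed by a power of $\ad\mathsf B$, then its principal symbol is a polynomial that is even under $(s,p)\mapsto(-s,-p)$.
\end{lemm}

\begin{proof}
Let $W_{r,k}$ be the space of operators of order at most $r$ killed by $(\ad\mathsf B)^k$. If $P$ has principal symbol $g(s)p^l$, the order $l+k$ symbol of $(\ad\mathsf B)^kP$ is $2^kg^{(k)}(s)p^{l+k}$. For $P\in W_{r,k}$, the function $g$ is thus a polynomial of degree less than $k$. In particular $W_{r,k}$ is finite-dimensional.

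Let $\vartheta=\ad(s\partial_s)$. Since $\vartheta\circ\ad\mathsf B=\ad\mathsf B\circ(\vartheta-2)$, the space $W_{r,k}$ is stable under $\vartheta$ and is the sum of its generalized eigenspaces. A generalized eigenvector with eigenvalue $\omega$ and order $l$ has a polynomial symbol, which must be proportional to $s^{l+\omega}p^l$. So $\omega$ is an integer, and it is enough to show that it cannot be odd.

Suppose that an odd eigenvalue occurs. Apply $\ad\mathsf B$ to a corresponding generalized eigenvector as long as the result is nonzero. This gives a generalized eigenvector that commutes with $\mathsf B$ and whose eigenvalue $\omega$ is still odd. Next apply $\vartheta-\omega$ as long as the result is nonzero. We obtain $P\neq0$ with $[\mathsf B,P]=0$ and $\vartheta P=\omega P$. Hence $P=s^\omega q(s\partial_s)$ for a polynomial $q\neq0$. Evaluating $\mathsf BP=P\mathsf B$ on $s^\tau$ gives
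\[
b(\tau+\omega)\,q(\tau)=q(\tau-2)\,b(\tau),\qquad b(\tau)=(\tau-\tfrac12)^2-a^2 .
\]
Compare the roots of the two sides in $\C/2\Z$, with multiplicities. Those coming from $q$ cancel, so $\{a-\omega,-a-\omega\}=\{a,-a\}$ modulo $2\Z$. As $\omega$ is odd, this forces $2a\equiv\omega$ modulo $2\Z$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop:sym}
Let $D$ be a symmetry. If $D\in\J_n$, or if at most one of the $a_i$ lies in $\Z+\frac12$, then $D\in\Rac$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fft} and induction on the order $r$ of $D$, it suffices to prove that $\widehat\sigma$ is $G$-invariant.

Suppose first that $D\in\J_n$, and let $g\in G$. The polynomial $g\widehat\sigma-\widehat\sigma$ is $SL_2$-invariant, and it vanishes on $Y$ by Proposition~\ref{prop:PBW}. Every point with $s\cdot s\neq0$ can be moved into $Y$ by $SL_2$, so this polynomial is zero.

In the second case, take an index $i$ with $a_i\notin\Z+\frac12$, and set $D_k=(\ad B_i)^k\widehat D$. This operator commutes with $B$, has order at most $r+k$ and satisfies $[E,D_k]=-2kD_k$. If it is nonzero, its principal symbol is homogeneous in $s$ of degree at most $r-k$. By Lemma~\ref{lem:killing}, that degree cannot be negative. Hence $D_{r+1}=0$.

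Let $z$ stand for the variables $s_j$ with $j\neq i$. Write $\widehat D=\sum_\gamma A_\gamma\partial_z^\gamma$, where $A_\gamma$ contains only derivatives in $s_i$. Since $B_i$ does not involve $z$, we have $(\ad B_i)^{r+1}A_\gamma=0$ for each $\gamma$ and each value of $z$. By Lemma~\ref{lem:bessel}, $\widehat\sigma$ is invariant under the $i$-th sign change.

This applies to at least $N-1$ indices. The product of all $N$ sign changes is the element $-1$ of $SL_2$, which also fixes $\widehat\sigma$. So $\widehat\sigma$ is $G$-invariant.
\end{proof}

\subsection{The exceptional parameters}

The condition on the parameters is sharp. This follows from the classical Darboux transformations of the P\"oschl--Teller potential.

\begin{prop}\label{prop:extra}
If two of the $a_i$ lie in $\Z+\frac12$, there is a symmetry that does not belong to $\J_n$.
\end{prop}

\begin{proof}
Say these are $a_1$ and $a_2$. With $s_1=R\sin\varphi$ and $s_2=R\cos\varphi$,
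\[
B_1+B_2=\partial_R^2+R^{-1}\partial_R-R^{-2}\,\mathsf h_{a_1,a_2},\qquad
\mathsf h_{a,b}=-\partial_\varphi^2+\frac{a^2-\frac14}{\sin^2\varphi}+\frac{b^2-\frac14}{\cos^2\varphi}.
\]
The operator $\mathsf a=\partial_\varphi-(a+\frac12)\cot\varphi+(b+\frac12)\tan\varphi$ satisfies
\[
\mathsf a^t\mathsf a=\mathsf h_{a,b}-(a+b+1)^2,\qquad\mathsf a\,\mathsf a^t=\mathsf h_{a+1,b+1}-(a+b+1)^2,
\]
so that $\mathsf a\,\mathsf h_{a,b}=\mathsf h_{a+1,b+1}\,\mathsf a$. As $\mathsf h_{a,b}$ depends only on $a^2$ and $b^2$, there is such an intertwiner for each of the four shifts $(\pm1,\pm1)$.

These shifts lead to $(a_1,a_2)$ from one of the points $(\frac12,\pm\frac12)$, where $\mathsf h=-\partial_\varphi^2$. We get a monic operator $A$, of some order $l$, with $\mathsf h_{a_1,a_2}A=-A\partial_\varphi^2$. This relation and its transpose show that $A\partial_\varphi A^t$ commutes with $\mathsf h_{a_1,a_2}$. It therefore commutes with $B$, and also with $\rho$ and $E$, so it is a symmetry. Its symbol $\pm M_{12}^{2l+1}$ is odd under the first sign change and does not lie in $\cS$.
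\end{proof}

Propositions~\ref{prop:real}, \ref{prop:sym} and \ref{prop:extra} give (iv), and the proof of Theorem~\ref{th:main} is complete.

\section{Conclusion}

The dynamical algebra of the generic superintegrable model on $S^n$ is the Jacobi algebra $\J_n$, and it is determined by the model. The argument had three stages.
\begin{enumerate}
\item Fixing the degree of homogeneity allowed all the generators of the $N$ copies of $\mathfrak{su}(1,1)$ to be restricted to the sphere. This produced the relations and the ladder operators, and it reduced irreducibility and simplicity to properties of $\mathfrak{sl}_2$.
\item The symbols of $\J_n$ were identified with the reflection invariant regular functions on the complexified phase space. This showed that no relation is missing.
\item The symbol of any operator with an adjoint on $\cP$ was shown to be of this type, and so was the symbol of any symmetry outside the exceptional parameters. This showed that no operator is missing.
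\end{enumerate}
We have not described the full symmetry algebra when two or more parameters lie in $\Z+\frac12$, nor the kernel of the map in Appendix~\ref{app:rank2}. The model with reflections, also proposed for study in \cite{source}, is a natural next case for the restriction maps $\pi_\lambda$.

\appendix

\section{Comparison with the rank two Jacobi algebra}\label{app:rank2}

Take $n=2$ and $(a,b,c)=(a_1,a_2,a_3)$. Let $\widetilde\J_2$ be the algebra with generators $L,L_1,L_3,X_1,X_3$ and the relations listed in \cite[Appendix A]{source}. By \eqref{eq:Cijdiff}, its differential realization \cite{CTVZ,source} sends $X_1,X_3$ to our $X_1,X_3$, and
\[
L\mapsto\nu(\nu-1)-C,\qquad L_1\mapsto\nu_{23}(\nu_{23}-1)-C_{23},\qquad L_3\mapsto\nu_{12}(\nu_{12}-1)-C_{12}.
\]
By \eqref{eq:gen} and Proposition~\ref{prop:PBW}, this defines a surjection $\widetilde\J_2\to\J_2$.

\begin{prop}
If $a^2\neq1$, this surjection is not injective. The physical representation of $\widetilde\J_2$ is then not faithful.
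\end{prop}

\begin{proof}
Write $L_2=L-L_1-L_3$ and assign the scalar values
\begin{equation}\label{eq:char}
X_1=X_3=0,\quad2L_1=(b+c)(c+1),\quad2L_2=(a+1)(c+1),\quad2L_3=(a+b)(a+1).
\end{equation}
All commutators then vanish. The relations of $\widetilde\J_2$ that involve an $X_i$ reduce to \eqref{eq:char} and to its consequences
\[
2(L-L_1)=(a+1)(a+b+c+1),\qquad2(L-L_3)=(c+1)(a+b+c+1).
\]
The two Racah relations reduce to
\[
(b-c)\big((b+c)L_2-(a+1)L_1\big)=0,\qquad(a-b)\big((a+b)L_2-(c+1)L_3\big)=0,
\]
which also hold. So \eqref{eq:char} is a one-dimensional representation of $\widetilde\J_2$. If it factored through $\J_2$, it would send $K_1=\frac12[X_1,C]$ to zero. The first relation in \eqref{eq:Jd} would then give $c_1=0$, that is, $a^2=1$.
\end{proof}

\section{Contiguity relations of the Jacobi polynomials}\label{app:jac}

For $\alpha,\beta>-1$, let $J_r^{(\alpha,\beta)}(t)$ be the monic orthogonal polynomial of degree $r$ for the weight $t^\alpha(1-t)^\beta$ on $[0,1]$. For $r\geq1$, its coefficient of $t^{r-1}$ is $-r(r+\alpha)/(2r+\alpha+\beta)$. When $2l$ and $m-l$ are non-negative integers, put
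\[
e_{l,m}(t)=t^lJ_{m-l}^{(\alpha+2l,\beta)}(t).
\]
The two classical contiguity relations in the first parameter read
\begin{equation}\label{eq:half}
t^{1/2}e_{l,m}=e_{l\pm\frac12,m+\frac12}+u_\pm(l,m)\,e_{l\pm\frac12,m-\frac12},
\end{equation}
where $l\geq\frac12$ for the lower sign, and
\[
u_+(l,m)=\frac{(m-l)(m-l+\beta)}{(2m+\alpha+\beta)(2m+\alpha+\beta+1)},\qquad
u_-(l,m)=\frac{(m+l+\alpha)(m+l+\alpha+\beta)}{(2m+\alpha+\beta)(2m+\alpha+\beta+1)}.
\]
Orthogonality shows that only two terms occur, and the subleading coefficients give $u_\pm$. For $m=l$ one reads $u_+=0$ and $u_-=(2m+\alpha)/(2m+\alpha+\beta+1)$.

For $\epsilon=1,0,-1$, let $(\eta,\eta')$ be $(+,+)$, $(+,-)$, $(-,-)$ respectively. If $l+\epsilon\geq0$, applying \eqref{eq:half} with the sign $\eta$ and then with the sign $\eta'$ gives
\begin{equation}\label{eq:three}
t\,e_{l,m}=\sum_{\epsilon'=0,\pm1}T^{\epsilon,\epsilon'}(l,m)\,e_{l+\epsilon,m+\epsilon'} .
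\end{equation}
The terms with $m+\epsilon'<l+\epsilon$ are absent, and
\[
T^{\epsilon,1}=1,\qquad
T^{\epsilon,0}=u_\eta(l,m)+u_{\eta'}(l+\tfrac\eta2,m+\tfrac12),\qquad
T^{\epsilon,-1}=u_\eta(l,m)\,u_{\eta'}(l+\tfrac\eta2,m-\tfrac12).
\]

\end{document}
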